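\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{A direct proof of the $L^2$ formulation of multidimensional scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent Keywords: scalar conservation laws, level sets, entropy inequalities, subdifferential equations

\medskip
\noindent AMS classification: 35L65, 47H05

\section*{Abstract}

Brenier's theorem identifies the Kruzhkov solutions of a multidimensional scalar conservation law with the level sets of the solutions of a subdifferential equation in $L^2$. We give a short proof, in which the entropy inequalities follow from the definition of a solution by one mollification and one choice of test function. It needs no approximation scheme, and no existence, uniqueness or regularity theorem for the subdifferential equation.

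\section{A brief account of entropy solutions}

Consider the scalar conservation law
\begin{equation}\label{scalar}
\partial_t u+\nabla_x\cdot Q(u)=0,
\end{equation}
where $Q:\R\to\R^d$ is locally Lipschitz, and set $q=Q'$. A \emph{Kruzhkov solution} is a bounded function $u$, continuous from $[0,\infty)$ to $L^1_{loc}$, such that
\begin{equation}\label{entropy}
\partial_t C(u)+\nabla_x\cdot Q^C(u)\le 0,
\qquad Q^C(v)=\int_0^v C'(a)q(a)\,da,
\end{equation}
in distributions on $t>0$, for every convex Lipschitz function $C$. The choices $C(v)=\pm v$ give back (\ref{scalar}). Classically, each bounded initial value has exactly one such solution, and ordered initial values give ordered solutions. If time continuity is required only at $t=0$, the class of solutions is the same, up to modification on a null set. (See \cite{Kr}, and \cite{KP} for nonsmooth fluxes.)

Brenier \cite{Br2} showed that these solutions are the level sets of a function $Y(t,a,x)$ which is transported with velocity $q(a)$, under the constraint of remaining nondecreasing in $a$. His proof introduces the transport-collapse scheme and quotes its convergence to the Kruzhkov solution \cite{Br1,GM}. A rearrangement inequality shows that the scheme is also consistent with the constrained equation. Its limit is then identified with $Y$ by a uniqueness theorem, which rests on derivative estimates for the scheme. The survey \cite{Br3} gives a formal argument and refers to this proof. A closely related characterization had been found earlier by Panov \cite{Pa1,Pa2}, in terms of strong measure-valued solutions. Perepelitsa \cite{Pe} explains the connection.

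Our proof works with the given function $Y$ alone. It rests on the following observation. If $C$ is convex and Lipschitz, $\varphi\ge0$ is a test function and $M$ is large, then
\[
a\longmapsto M\,Y(t,a,x)+C'(a)\,\varphi(t,Y(t,a,x),x)
\]
is again nondecreasing. Testing the constrained equation against this function gives the entropy inequality for $C$, by the chain rule.

The classical facts recalled above play no part in this derivation. In the two theorems below they serve only to justify the word ``unique'' and our inclusion of time continuity in the definition. No result of \cite{Br2} is used.

\section{The $L^2$ formulation revisited}

\subsection{A subdifferential equation in $L^2$}

As in \cite{Br2}, $x$ ranges over the torus $\T^d=\R^d/\mathbb Z^d$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2([0,1]\times\T^d)$, and $K$ for the closed convex cone of those $Y(a,x)\in L^2$ that are nondecreasing in $a$. Given $q_0\in L^\infty(0,1)$, the equation is
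\begin{equation}\label{inclusion}
q_0(a)\in DY+\partial K(Y),\qquad D=\partial_t+q(a)\cdot\nabla_x,
\end{equation}
where $\partial K(Y)$ is the normal cone to $K$ at $Y$. We use Brenier's notion of solution. A function $Z(t,a,x)$ is called \emph{admissible} if it is smooth and $\partial_aZ\ge0$.

\begin{Definition}\label{def}
A solution of (\ref{inclusion}) is a continuous map $Y:[0,\infty)\to K$ such that, for every admissible $Z$,
\begin{equation}\label{semi}
\frac{d}{dt}\|Y-Z\|^2\le 2\ip{Y-Z}{q_0-DZ}
\end{equation}
in distributions on $t>0$. Its initial value is $Y_0=Y(0)$.
\end{Definition}

Because $K$ is a cone, this condition splits into an energy inequality and a linear inequality.

\begin{Proposition}\label{split}
A continuous map $Y:[0,\infty)\to K$ is a solution if and only if
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\|Y\|^2\le\ip{q_0}{Y}
\end{equation}
in distributions on $t>0$ and, for every admissible $Z$ compactly supported in $t>0$,
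\begin{equation}\label{linear}
\int_0^\infty\big(\ip{Y}{DZ}+\ip{q_0}{Z}\big)\,dt\le0 .
\end{equation}
\end{Proposition}

\noindent\emph{Proof.}
By periodicity, $\frac{d}{dt}\|Z\|^2=2\ip{Z}{DZ}$. Expanding the square turns (\ref{semi}) into
\[
\frac12\frac{d}{dt}\|Y\|^2-\ip{q_0}{Y}
\le\frac{d}{dt}\ip{Y}{Z}-\ip{Y}{DZ}-\ip{q_0}{Z}.
\]
Replace $Z$ by $\lambda Z$, and take $\lambda=0$ and $\lambda\to\infty$. We see that the inequality holds for all admissible $Z$ exactly when its left side is nonpositive and its right side is always nonnegative. The first condition is (\ref{energy}). The second, tested against $\theta(t)\ge0$, is (\ref{linear}) for $\theta Z$. \hfill$\square$

\subsection{The main result}

Let $H$ be the indicator function of $[0,\infty)$. (The convention $H(0)=0$ works equally well; see Section \ref{levels}.) To a solution $Y$ we attach
\begin{equation}\label{u}
u(t,y,x)=\int_0^1H(y-Y(t,a,x))\,da\in[0,1],\qquad y\in\R .
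\end{equation}
The following is Theorem 2.3 of \cite{Br2}, without the assumption that $Y_0$ is bounded.

\begin{Theorem}\label{main}
Let $Y$ be a solution of (\ref{inclusion}) with $q_0=0$. For every $y\in\R$, the function $u(\cdot,y,\cdot)$ is a Kruzhkov solution of (\ref{scalar}), with initial value $\int_0^1H(y-Y_0)\,da$. Conversely, after an affine change of unknown, every Kruzhkov solution on $\T^d$ arises in this way from a bounded solution $Y$.
\end{Theorem}

The converse can be settled at once. Let $U$ be a Kruzhkov solution. Replacing $U$ by $(U-\alpha)/\beta$ and $Q(v)$ by $Q(\alpha+\beta v)/\beta$, for suitable $\alpha$ and $\beta>0$, we may assume $0\le U\le1$. Set
\[
Y(t,a,x)=H(a-U(t,x)),
\]
so that (\ref{u}) returns $U$ at $y=1/2$. The map $Y$ is valued in $K$, and it is continuous since $\|Y(t)-Y(s)\|^2=\|U(t)-U(s)\|_{L^1}$. By conservation of mass, $\|Y\|^2=1-\int U\,dx$ is constant, which gives (\ref{energy}).

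For $k\in[0,1]$, the quantity $\int_0^kY\,da=(k-U)_+$ is a convex entropy, and its flux is $\int_0^kqY\,da$ up to a constant. So (\ref{entropy}) says that
\[
B_k(\psi):=\iint\int_0^kY\,D\psi\;da\,dx\,dt\ge0
\]
for all test functions $\psi(t,x)\ge0$. Moreover $B_1=0$, by (\ref{scalar}). If $Z$ is admissible and compactly supported in $t>0$, integration by parts in $a$ gives
\[
\int_0^\infty\ip{Y}{DZ}\,dt
=B_1\big(Z(\cdot,1,\cdot)\big)-\int_0^1B_k\big(\partial_aZ(\cdot,k,\cdot)\big)\,dk\le0 .
\]
This is (\ref{linear}). Hence $Y$ is a solution, and the converse is proved.

\subsubsection{Remark}

For $Y=H(a-U)$, inequality (\ref{linear}) is the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT}. That this $Y$ solves (\ref{inclusion}) thanks to mass conservation is observed in the introduction of \cite{Pe}. The reading of (\ref{inclusion}) as a linear kinetic inequality plus a condition on $\|Y\|$ appears there too, in an account of Panov's work. Proposition \ref{split} and the argument above adapt these observations to Definition \ref{def}.

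\subsection{A second result}

When $q_0$ is present, the level $y$ becomes a space variable. Let $Q_0$ be a Lipschitz function with $Q_0'=q_0$ on $(0,1)$. The next statement contains Theorem 2.4 of \cite{Br2}.

\begin{Theorem}\label{second}
Let $Y$ be a solution of (\ref{inclusion}). Then (\ref{u}) is the unique Kruzhkov solution on $\R\times\T^d$ of
\begin{equation}\label{enlarged}
\partial_tu+\partial_yQ_0(u)+\nabla_x\cdot Q(u)=0
\end{equation}
with initial value $\int_0^1H(y-Y_0)\,da$. If $q_0\ge0$ and $Y_0\ge0$, then $Y\ge0$ and
\begin{equation}\label{recover}
Y(t,a,x)=\int_0^\infty H(a-u(t,y,x))\,dy .
\end{equation}
\end{Theorem}

(The statement in \cite{Br2} has $H(u-a)$ in the last formula, a misprint for the expression used in its proof.)

The link between $Y$ and $u$ is elementary. Since $Y$ is nondecreasing in $a$, the set $\{a:Y(t,a,x)\le y\}$ is, up to a null set, the interval $(0,u(t,y,x))$. Thus, for every bounded measurable $g$,
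\begin{equation}\label{layer}
\int_0^{u(t,y,x)}g(a)\,da=\int_0^1g(a)H(y-Y(t,a,x))\,da .
\end{equation}
For the same reason $H(a-u)=1-H(y-Y)$ almost everywhere, so (\ref{recover}) holds as soon as $Y\ge0$. Finally, $\int_\R|H(y-b)-H(y-c)|\,dy=|b-c|$ gives
\begin{equation}\label{cont}
\|u(t)-u(s)\|_{L^1(\R\times\T^d)}\le\|Y(t)-Y(s)\| .
\end{equation}
This settles time continuity and the initial value in Theorem \ref{second}. Only the entropy inequalities and the sign of $Y$ remain.

\section{Proofs}

We first complete the proof of Theorem \ref{second}, and then deduce the direct part of Theorem \ref{main}. Throughout, $Y$ is a solution of (\ref{inclusion}).

\subsection{Mollification in time and space}

Let $\rho_\e\ge0$ be a smooth approximate identity on $\R\times\T^d$, with integral one and compact support in $0<t<\e$. For $t\ge0$, set
\[
Y_\e(t,a,x)=\iint\rho_\e(s-t,\xi-x)\,Y(s,a,\xi)\,ds\,d\xi,
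\qquad R_\e=DY_\e-q_0 .
\]
The function $Y_\e$ is nondecreasing in $a$. It is smooth in $(t,x)$, both for almost every fixed $a$ and as a map into $L^2(0,1)$. Since $Y$ is continuous, $Y_\e\to Y$ in $C^0([0,T],L^2)$ for every $T$.

\begin{Lemma}\label{key}
Fix $T>0$ and $M\ge0$. Let $W_\e\in L^2((0,T),L^2)$ be such that $MY_\e+W_\e$ is nondecreasing in $a$. Then
\[
\liminf_{\e\to0}\int_0^T\ip{R_\e}{W_\e}\,dt\ge0 .
\]
\end{Lemma}

\noindent\emph{Proof.}
Fix $(t,x)$ and a smooth nondecreasing function $z(a)$. With the choice $Z(s,a,\xi)=\rho_\e(s-t,\xi-x)z(a)$, inequality (\ref{linear}) reads
\begin{equation}\label{positive}
\int_0^1R_\e(t,a,x)\,z(a)\,da\ge0 .
\end{equation}
By density, this holds for every nondecreasing $z\in L^2(0,1)$, at every $(t,x)$. We may therefore take $z=(MY_\e+W_\e)(t,\cdot,x)$ and integrate in $(t,x)$:
\begin{align*}
\int_0^T\ip{R_\e}{W_\e}\,dt
&\ge-M\int_0^T\ip{R_\e}{Y_\e}\,dt\\
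&=M\Big(\frac12\|Y_\e(0)\|^2-\frac12\|Y_\e(T)\|^2+\int_0^T\ip{q_0}{Y_\e}\,dt\Big).
\end{align*}
The last expression contains no derivatives. It converges to the same expression for $Y$, which is nonnegative by (\ref{energy}) and the continuity of $Y$. \hfill$\square$

\subsection{The entropy inequalities}\label{ineq}

Let $C$ be convex and Lipschitz, normalized by $C(0)=0$, and let $C'$ be its right derivative. Let $\varphi(t,y,x)\ge0$ be smooth, with compact support in $(0,T)\times\R\times\T^d$. We must show that
\[
I=\iiint\big(C(u)\,\partial_t\varphi+Q_0^C(u)\,\partial_y\varphi
+Q^C(u)\cdot\nabla_x\varphi\big)\,dy\,dx\,dt\ge0 .
\]
Set $\Phi(t,y,x)=\int_y^\infty\varphi(t,r,x)\,dr$. Apply (\ref{layer}) with $g=C'$, $C'q_0$ and $C'q$, and integrate in $y$ first. We find $I=J(Y)$, where
\[
J(Y)=\iiint C'(a)\,\big(\partial_t\Phi+q(a)\cdot\nabla_x\Phi-q_0(a)\varphi\big)(t,Y(t,a,x),x)\,da\,dx\,dt .
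\]
The integrand is uniformly Lipschitz in $Y$ and vanishes for $t\ge T$, so $J(Y_\e)\to I$.

For almost every $a$, the chain rule gives
\[
D\big[\Phi(t,Y_\e,x)\big]
=(\partial_t\Phi+q(a)\cdot\nabla_x\Phi)(t,Y_\e,x)-\varphi(t,Y_\e,x)\,DY_\e ,
\]
and the left side has integral zero in $(t,x)$. Therefore
\[
J(Y_\e)=\int_0^T\ip{R_\e}{W_\e}\,dt,\qquad W_\e=C'(a)\,\varphi(t,Y_\e,x).
\]
Take $M=\sup|C'|\,\sup|\partial_y\varphi|$. The function
\[
(a,y)\longmapsto My+C'(a)\,\varphi(t,y,x)
\]
is nondecreasing in $y$ by the choice of $M$. It is nondecreasing in $a$ because $C$ is convex and $\varphi\ge0$. Substituting $y=Y_\e(t,a,x)$, we see that $MY_\e+W_\e$ is nondecreasing in $a$. Lemma \ref{key} gives $I\ge0$.

\subsubsection{Remark}

Mollifying a transport equation in order to apply the chain rule is the method of DiPerna and Lions \cite{DL}. Mollification in $(t,x)$ alone, which preserves the sign of the kinetic defect, is used in Perthame's uniqueness proof \cite{Pt}. In one dimension, with $y$ as the only space variable, Carrillo and Galtung \cite{CG} relate the normal cone condition directly to Oleinik's shock condition. The step we have not found in earlier work is the use of the test function $MY_\e+W_\e$ together with Lemma \ref{key}. However, we know \cite{Pa1,Pa2} only through their abstracts and \cite{Pe}, and we make no claim about the proofs given there.

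\subsection{The sign of $Y$}

Suppose $q_0\ge0$ and $Y_0\ge0$, and write $b_\pm=\max(\pm b,0)$. Lemma \ref{key} applies with $M=1$ and $W_\e=(Y_\e)_-$, since $Y_\e+W_\e=(Y_\e)_+$. Here
\[
\ip{R_\e}{W_\e}\le\ip{DY_\e}{W_\e}=-\frac12\frac{d}{dt}\|(Y_\e)_-\|^2 .
\]
Hence $\|Y(T)_-\|\le\|(Y_0)_-\|=0$ for every $T$. Theorem \ref{second} is proved.

\subsection{Passage to a single level}\label{levels}

Let $q_0=0$ and fix $y\in\R$. Choose smooth functions $\chi_n\ge0$ of integral one, supported in $(y,y+1/n)$. In Section \ref{ineq}, take $\varphi(t,r,x)=\psi(t,x)\chi_n(r)$ with $\psi\ge0$. The function $r\mapsto u(t,r,x)$ is right continuous, so dominated convergence gives (\ref{entropy}) for $u(\cdot,y,\cdot)$.

It remains to prove time continuity at this level, including at $t=0$. Some care is needed because $Y$ may equal $y$ on a set of positive measure. By (\ref{enlarged}) and (\ref{cont}), the integral $\iint\chi_n(r)u(t,r,x)\,dr\,dx$ is the same for all $t\ge0$. Letting $n\to\infty$, we find that the sets
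\[
A_t=\{(a,x):Y(t,a,x)\le y\},\qquad t\ge0,
\]
all have the same measure. For $s,t\ge0$ and $\delta>0$, Chebyshev's inequality then gives
\begin{align*}
\int|u(t,y,x)-u(s,y,x)|\,dx
&\le|A_t\setminus A_s|+|A_s\setminus A_t|=2\,|A_t\setminus A_s|\\
&\le2\,\big|\{y<Y(s)\le y+\delta\}\big|+\frac{2}{\delta^2}\|Y(t)-Y(s)\|^2 .
\end{align*}
Let $t\to s$ and then $\delta\to0$. The right side tends to zero, which completes the proof of Theorem \ref{main}.

With the convention $H(0)=0$, take $\chi_n$ supported in $(y-1/n,y)$, set $A_t=\{Y(t)<y\}$, and estimate $|A_s\setminus A_t|$ instead, using the set $\{y-\delta\le Y(s)<y\}$.

\section{Appendix: solutions with a prescribed initial value}

Nothing above depends on this appendix. We show that, for $q_0=0$, each $Y_0\in K$ is the initial value of exactly one solution. By Theorem \ref{main} and Kruzhkov's uniqueness theorem, a Kruzhkov solution $U$ can then be recovered from \emph{any} $Y_0\in K$ such that $U(0,\cdot)=\int_0^1H(y-Y_0)\,da$ for some $y$. This includes the choice $Y_0=a/U(0,x)$ made in \cite{Br2}.

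\subsubsection*{Uniqueness and stability}

Let $Y$ and $\tilde Y$ be solutions. By (\ref{positive}),
\[
\frac{d}{dt}\ip{Y_\e}{\tilde Y_\e}=\ip{DY_\e}{\tilde Y_\e}+\ip{Y_\e}{D\tilde Y_\e}\ge0 .
\]
So $\ip{Y}{\tilde Y}$ is nondecreasing in time, while $\|Y\|$ and $\|\tilde Y\|$ are nonincreasing by (\ref{energy}). Hence $\|Y-\tilde Y\|$ is nonincreasing.

\subsubsection*{Existence}

Suppose first that $Y_0$ takes finitely many values $y_0<\dots<y_N$. For $1\le j\le N$, let $U^j$ be the Kruzhkov solution with initial value $|\{a:Y_0(a,x)<y_j\}|$. By comparison, $0\le U^1\le\dots\le U^N\le1$. The map
\[
Y=y_0+\sum_{j=1}^N(y_j-y_{j-1})\,H(a-U^j)
\]
is continuous into $K$ and starts from $Y_0$. It satisfies (\ref{linear}) because each term does. Its norm is constant by conservation of mass, since
\[
H(a-U^i)\,H(a-U^j)=H\big(a-U^{\max(i,j)}\big).
\]
By Proposition \ref{split}, it is a solution.

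A general $Y_0\in K$ is an $L^2$ limit of such data, obtained by composing $Y_0$ with nondecreasing step functions. By stability, the corresponding solutions converge in $L^2$, uniformly in time, and (\ref{semi}) passes to the limit.

\end{document}
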